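# Entire special Lagrangian graphs: rigidity below the critical phase and polynomial growth at it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan proved that entire solutions of the special Lagrangian equation with supercritical phase are quadratic. We replace supercriticality by a weaker condition on the Hessian, which admits subcritical phases and also contains all convex solutions. At the critical phase we show that rigidity fails in every dimension $n\ge3$ even for solutions of polynomial growth, and we identify the growth rate and leading term of our examples.

## 1. Introduction

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $D^2u$. We study smooth solutions of
$$\Theta(D^2u):=\sum_{i=1}^n\arctan\lambda_i=c\qquad\text{in }\mathbb R^n. \tag{1.1}$$
The critical phase is $c_*=(n-2)\pi/2$.

### Known results

Yuan proved that $u$ is quadratic if $|c|>c_*$ [Y2], or if $u$ is convex [Y1]. For $n\le4$ any lower bound on $D^2u$ suffices ([Y1], [NV]; see [OY]). For $n\ge5$ and $|c|\le c_*$, the best results I know without growth assumptions require one of the following:

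- $3+\lambda_i^2+2\lambda_i\lambda_j\ge0$ for all $i,j$ (Ding [D], following Warren–Yuan);
- $\inf\arctan\lambda_n>(c-\pi)/n$, or the symmetric upper bound (Ogden–Yuan [OY]);
- an almost negative phase and sufficiently small semiconvexity (Mooney–Shankar [MS]).

In $\mathbb R^5$ there is a nonquadratic entire viscosity solution with bounded Hessian [BOS].

At $c=c_*$, solutions of quadratic growth are quadratic, by the estimates of Wang–Yuan [WY]. Yuan [Y2] guessed that nonquadratic solutions exist. Warren [W] found one of exponential growth for $n=3$, and C. Li [L] recently proved existence for all $n\ge4$. The existence theorem of [L] does not state a growth rate.

### New results

For $d\ge2$, let $\mathcal K_d$ be the set of symmetric matrices $N$, of any size, such that
$$\sum_{a=1}^qN(f_a,f_a)\,t_a^2\ge0\quad\text{whenever } q\le d,\ \ f_1,\dots,f_q\text{ are orthonormal, and }\sum t_a=0. \tag{1.2}$$
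In each size this is a closed convex cone. It is preserved by adding nonnegative matrices and by restricting to subspaces.

For fixed $t$, the sum in (1.2) is least when the $f_a$ are eigenvectors for the smallest eigenvalues. By Cauchy–Schwarz, an $n\times n$ matrix with $n\ge d$ therefore lies in $\mathcal K_d$ exactly when
$$\lambda_n\ge0,\qquad\text{or}\qquad\lambda_{n-1}>0>\lambda_n\ \text{ and }\sum_{j>n-d}\frac1{\lambda_j}\le0. \tag{1.3}$$
Thus $\mathcal K_n\subset\mathcal K_{n-1}\subset\dots\subset\mathcal K_2$, and $\mathcal K_n$ is the closed Gårding cone of $\sigma_{n-1}$. The inequality $\sum\cot\theta_i\le0$ in the proof of [Y2, Lemma 2.1] says that
$$\Theta(N)\ge c_*\ \Longrightarrow\ N\in\mathcal K_n. \tag{1.4}$$

**Theorem 1.** *Let $n\ge2$ and $d=\max\{2,n-2\}$. Let $u$ be a smooth solution of (1.1) with $D^2u\in\mathcal K_d$ everywhere. If $c\ne c_*$, then $u$ is quadratic. If $c=c_*$, then $u$ is quadratic provided $D^2u$ is bounded below.*

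By (1.4) and the symmetry $u\mapsto-u$, this contains the main theorem of [Y2]. It also contains the theorem on convex solutions in [Y1]. For $n\le4$ it reduces to the known semiconvex theorem by Step 1 of the proof.

For $n\ge5$ it is, to my knowledge, new at both subcritical and critical phases. It needs no upper bound on the Hessian. It also allows the subcritical spectrum $((n-3)L,\dots,(n-3)L,-L)$ with $L$ large, which satisfies none of the three conditions above.

For the second theorem, let $\mathcal O=[0,\infty)^n$ and $\Omega=\mathbb R^n\setminus\mathcal O$. Let $\mu$ be the least positive degree of a homogeneous harmonic function on $\Omega$ that is symmetric in the coordinates and satisfies the Neumann condition weakly.

**Theorem 2.** *Let $n\ge3$. Then $1<\mu<2$, so $k=\mu/(\mu-1)>2$. There are a nonzero $k$-homogeneous function $v\in C^{1,1}_{\rm loc}(\mathbb R^n)$ and a smooth solution $u$ of (1.1) with $c=c_*$ such that*
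$$|u(x)-v(x)|\le C(1+|x|^2).$$
*In particular, $u$ has polynomial growth and is not quadratic.*

Taking $n=3$ and adding dummy variables gives nonquadratic entire solutions of $\sigma_2(D^2u)=1$, $\Delta u>0$, with polynomial growth in every dimension at least three.

The function $v$ is the Legendre transform of the harmonic function defining $\mu$. Li [L] uses the same symmetry group and obtains a multivalued harmonic limit by geometric measure theory. Here we construct the limit first and then build the solution around it.

### An elementary fact

Let $S\ge0$ be a $C^2$ field of symmetric matrices that is diagonal at a point, with $S_{ii}=0$ there. Then at that point
$$DS_{ij}=0\ \text{ if }S_{jj}=0,\qquad\partial_l^2S_{ii}\ge2\sum_{S_{jj}>0}\frac{(\partial_lS_{ij})^2}{S_{jj}}. \tag{1.5}$$
The first statement follows from $S_{ij}^2\le S_{ii}S_{jj}$. The second follows from the nonnegativity of the Schur complement of the positive block.

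## 2. Proof of Theorem 1

The rotation and blow-down follow [Y1], and splitting off an extreme eigenvalue follows [OY]. In addition, we use the homogeneity of the limit cone to remove one more eigenvalue from the hypothesis.

**Step 1: a lower Hessian bound.** If $\lambda_n=-L<0$, then $\lambda_i\ge L$ for $i<n$ by (1.3), and
$$|c-c_*|=\Big|\arctan\frac1L-\sum_{i<n}\arctan\frac1{\lambda_i}\Big|\le\frac{n-1}L.$$
So in both cases of the theorem there is $\beta\in(0,\pi/4)$ with $\arctan\lambda_n\ge-\pi/2+2\beta$.

**Step 2: rotation.** The map $x\mapsto x\cos\beta+Du\sin\beta$ is the gradient of a uniformly convex function, so it is a diffeomorphism of $\mathbb R^n$. Multiplying the gradient graph of $u$ by $e^{-i\beta}$ therefore gives the gradient graph of an entire solution $\bar u$ with phase $c-n\beta$. The angles $\theta_j=\arctan\lambda_j(D^2\bar u)$ satisfy:

> **(H)** $|\theta_j|\le\pi/2-\beta$ for all $j$. The diagonal matrix with entries $\tan(\theta_j+\beta)$, taken over those $j$ with $\theta_j<\pi/2-\beta$, lies in $\mathcal K_d$.

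Condition (H) is closed under limits and survives deleting an eigenvalue.

**Step 3: reduction to a cone.** Let $\mathcal F$ be the $C^1_{\rm loc}$ closure of the functions
$$r^{-2}\big[\bar u(x_0+rx)-\bar u(x_0)-rD\bar u(x_0)\cdot x\big].$$
Their gradient graphs are uniformly Lipschitz and volume minimizing. By Allard's theorem [Si], a member of $\mathcal F$ is smooth near any point where it has a quadratic blow-up. The approximating solutions converge smoothly near such a point, so (H) holds there.

Suppose $\bar u$ is not quadratic. By the monotonicity formula, a blow-down is a nonquadratic $2$-homogeneous $U\in\mathcal F$. Among all such members of $\mathcal F$, choose one for which $E=\{e:\partial_eU\text{ is linear}\}$ has maximal dimension.

A blow-up of $U$ at $x\notin E$ is $2$-homogeneous and has linear derivatives in all directions of $E+\mathbb Rx$. By maximality it is quadratic. So $U$ is smooth outside $E$, and the following lemma gives a contradiction.

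**Lemma 3.** *Let $m\le d+2$, and let $U\in C^{1,1}(\mathbb R^m)$ be $2$-homogeneous and smooth outside a proper subspace $E$. Suppose $D^2U$ is invariant under translations by $E$, has constant phase, and satisfies (H). Then $U$ is quadratic.*

*Proof.* We induct on $m$. If $E$ is a hyperplane, which includes the case $m=1$, then $D^2U$ is constant on each side of $E$. Its jump has rank at most one, so it vanishes by the strict monotonicity of $\Theta$.

Otherwise $\mathbb R^m\setminus E$ is connected, and $\lambda_1=\lambda_1(D^2U)$ attains its maximum there. Put $g=I+(D^2U)^2$. We claim that if $\psi$ touches $\lambda_1$ from above at $x\notin E$, then
$$g^{ij}\psi_{ij}\ge-C|D\psi|\quad\text{at }x, \tag{2.1}$$
where $C$ is locally uniform in $x$ and independent of $\psi$.

Diagonalize $D^2U(x)$ and let $J=\{j:\lambda_j<\lambda_1\}$. Choose the basis of the top eigenspace so that $x_i=0$ for $i\notin J\cup\{1\}$. Put $T_{jl}=\cos\theta_j\cos\theta_l\,U_{1jl}$. Differentiating the equation once and twice gives
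$$\operatorname{tr}T=0,\qquad g^{ij}U_{11ij}=2\sum_{j,l}\lambda_jT_{jl}^2.$$

Apply (1.5) to $\psi I-D^2U$. We get $D\psi=DU_{11}$, so $|T_{1l}|\le|D\psi|\le C$. Also, the rows of $T$ with index outside $J\cup\{1\}$ vanish. Since
$$\lambda_j+\frac{1+\lambda_j^2}{\lambda_1-\lambda_j}=\cot(\theta_1-\theta_j)\ge\tan(\theta_j+\beta)\ge-C\qquad(j\in J),$$
the second part of (1.5) yields
$$g^{ij}\psi_{ij}\ge2\operatorname{tr}(N\hat T^2)-C|D\psi|. \tag{2.2}$$
Here $\hat T=T|_{J\times J}$ and $N=\operatorname{diag}(\cot(\theta_1-\theta_j))_{j\in J}$. By (H), $N\in\mathcal K_d$ and $N\ge-CI$.

Let $\hat x=(x_j)_{j\in J}$. Euler's identity $\sum_lx_lU_{ijl}=0$ gives $|x_1||\hat T|\le C|\hat x|$. Since $x\neq0$ and $\hat T$ is bounded, it follows that $|\hat T|\le C|\hat x|$. If $\hat x=0$, this proves (2.1).

If $\hat x\ne0$, Euler's identity with $i=1$ shows that $\hat T$ maps $(x_j/\cos\theta_j)_{j\in J}$ to a vector of length at most $C|D\psi|$. Hence $\hat T$ has an eigenvalue $t_0$ with
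$$|t_0||\hat T|\le C|t_0||\hat x|\le C|D\psi|.$$
Let $t_1,\dots,t_q$ be its other eigenvalues, so $q\le m-2\le d$. Let $f_0,\dots,f_q$ be orthonormal eigenvectors and put $b_a=N(f_a,f_a)\ge-C$. Then $\operatorname{tr}(N\hat T^2)=\sum_{a\ge0}b_at_a^2$, and $b_0t_0^2\ge-C|D\psi|$.

If $b_1,\dots,b_q\ge0$, then (2.1) follows from (2.2). Otherwise, say $b_1<0$, so that $|b_1|\le C$. Put $s=t_1+\dots+t_q=-T_{11}-t_0$. Applying (1.2) to $(t_1-s,t_2,\dots,t_q)$ gives
$$\sum_{a\ge1}b_at_a^2\ge b_1\big(t_1^2-(t_1-s)^2\big)\ge-C|s||\hat T|\ge-C|D\psi|.$$
This proves (2.1).

By the strong maximum principle for viscosity subsolutions, $\lambda_1$ is constant. So $\phi=\lambda_1|x|^2/2-U$ is convex, and $\det D^2\phi=0$ almost everywhere. The image of $D\phi$ is therefore a null set.

This image lies in the convex set $\operatorname{dom}\phi^*$ and contains its interior, where $\phi^*$ is the convex conjugate. Hence the image lies in a hyperplane, which passes through $D\phi(0)=0$. In suitable coordinates,
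$$U=\tfrac12\lambda_1x_1^2+U'(x_2,\dots,x_m).$$
The induction hypothesis applies to $U'$. ∎

This proves Theorem 1.

## 3. A Neumann problem in a family of cones

To prove Theorem 2 we must show that the Hessian of the harmonic function defining $\mu$ has $n-1$ positive eigenvalues. We do this by deforming the domain.

For $0\le\tau\le1$, take unit vectors $a_1,\dots,a_n$ with
$$a_1\cdot a_2=-\tau/\sqrt2,\qquad a_i\cdot a_{i+1}=-\tfrac12\ \ (i\ge2),\qquad a_i\cdot a_j=0\ \ (|i-j|\ge2).$$
For $\tau=1$ we use $a_1=e_1$ and $a_i=(e_i-e_{i-1})/\sqrt2$. The Gram matrix is positive definite for $\tau=0$ and $\tau=1$, hence for all $\tau$. We choose the $a_i$ continuously in $\tau$, with $\operatorname{span}(a_1,\dots,a_m)=\mathbb R^m$. Set
$$P_m=\{y\in\mathbb R^m:y\cdot a_1<0,\ \ y\cdot a_i>0\text{ for }2\le i\le m\},$$
$$Q_m=\{x\in\mathbb R^m:x\cdot a_i\ge0\text{ for }1\le i\le m\}.$$
The $i$-th *wall* is the face lying in $a_i^\perp$.

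Let $\omega_1,\dots,\omega_m$ be the basis of $\mathbb R^m$ dual to $a_1,\dots,a_m$. For $\tau>0$, the Gram matrix is $I$ minus an irreducible nonnegative matrix, so its inverse has positive entries. Hence
$$x\cdot\tilde x>0\qquad\text{for all }x,\tilde x\in Q_m\setminus\{0\},\ \ \tau>0. \tag{3.1}$$

Call a function on a part of $P_m\times\mathbb R^{n-m}$ *N-harmonic* if it is a weak $H^1$ solution of Laplace's equation with the Neumann condition on the walls. Moser's estimates hold up to the walls, uniformly in $\tau$: map the cone linearly to an orthant and reflect evenly. Subspaces of codimension two have zero capacity, so they are removable for bounded solutions and supersolutions. On varying cones, $W_j\to W$ means that $W_j(y_j)\to W(y)$ whenever $y_j\to y$.

**Gradients.** Call an $H^1$ vector field $X$ *admissible* if $X\cdot a_i=0$ on the $i$-th wall for each $i$. If $W$ is N-harmonic, then $X=DW$ is locally admissible. This follows from $H^2$ regularity for the Neumann problem in convex domains [G, Theorem 3.2.1.3], applied after a radial cutoff.

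For admissible $Y$ with compact support, which may meet the walls,
$$\int DX:DY=\int\partial_iX_j\,\partial_jY_i=\int\operatorname{div}X\operatorname{div}Y=0. \tag{3.2}$$
The middle equality holds for smooth admissible fields because the walls are flat. Such fields are dense, since each component $Y\cdot a_i$ is constrained on only one wall.

Testing (3.2) with $\varphi X/(\epsilon+|X|^2)^{1/2}$, where $\varphi\ge0$, shows that $|DW|$ is a Neumann subsolution. Thus
$$\sup_{B_r}|DW|\le Cr^{-1}\sup_{B_{2r}}|W|. \tag{3.3}$$

**Types of points.** A point $p\in\overline{P_n}$ has *type* $m$ if $m$ is the largest integer with $p\perp\mathbb R^m$. It then lies on walls $1,\dots,m$ but not on wall $m+1$.

The other walls through $p$ have normals orthogonal to $\mathbb R^m$ and bound a chamber of a finite reflection group. After reflecting in them, an N-harmonic function near $p$ becomes N-harmonic on $P_m\times\mathbb R^{n-m}$ near $p$. We always make this extension.

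If $m\le1$, the function extends harmonically to a full neighborhood, and we call $p$ *regular*. The remaining, *singular*, points lie in the codimension-two subspace $(\mathbb R^2)^\perp$. We use the same terms in the product cones.

**Lemma 4.** *Let $m\ge2$. The least positive degree $\mu_m$ of a homogeneous N-harmonic function on $P_m$ is simple. The corresponding normalized function $w_m$ can be chosen with $Dw_m\in\operatorname{int}Q_m$ in $P_m$, and then $\mu_m$ and $w_m$ are continuous in $\tau$. If $\tau>0$, then $1<\mu_m<2$. If $\tau=0$, then $w_m$ is a positive multiple of $y_2^2+\dots+y_m^2-(m-1)y_1^2$.*

*Proof.* If $\tau=0$, reflection gives harmonic polynomials that are even in $y_1$ and invariant under an irreducible group acting on $(y_2,\dots,y_m)$. The stated quadratic is the only nonconstant one of degree at most two, up to a factor.

If $m=2$ and $\tau>0$, then $P_2$ is a sector of angle $\alpha\in(\pi/2,3\pi/4]$, and $w_2$ is a multiple of $\rho^{\pi/\alpha}\cos(\pi\varphi/\alpha)$. Its gradient turns through the angle $\pi-\alpha$ from one wall line to the other. So it lies in $\operatorname{int}Q_2$ for one choice of sign.

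Now let $m\ge3$ and $\tau>0$. We minimize over vector fields, as in Rohleder's approach to hot spots [R]. On $\Sigma=P_m\cap S^{m-1}$, minimize $\int|\nabla_\Sigma X|^2/\int|X|^2$ over admissible $\mathbb R^m$-valued fields. No nonzero constant is admissible, so the minimum is $\nu(\nu+m-2)$ with $\nu>0$. A homogeneous field of degree $s$ satisfies $\int DX:DY=0$ away from the origin exactly when it restricts to an eigenfield with eigenvalue $s(s+m-2)$.

*Positivity and simplicity.* Let $\pi_Q$ be the nearest-point projection onto $Q_m$. Then $\pi_Qx=x+\sum t_ja_j$, with $t_j\ge0$ and $t_j(\pi_Qx\cdot a_j)=0$. Since $a_i\cdot a_j\le0$ for $i\ne j$, the equality $x\cdot a_i=0$ implies $\pi_Qx\cdot a_i=0$. So $\pi_Q$ preserves admissibility.

The map $\pi_Q$ is piecewise a linear orthogonal projection. Testing the equation of a minimizer $X$ with $\pi_QX$ therefore shows that $\pi_QX$ is zero or a minimizer. Replacing $X$ by $-X$ if necessary, assume it is nonzero, and extend it homogeneously with degree $\nu$.

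Each $\xi_i=\pi_QX\cdot a_i$ is harmonic and nonnegative, so it is positive or identically zero. On the interior of wall $i$, the natural boundary condition gives $\partial_{a_i}\xi_j=(a_i\cdot a_j)\partial_{a_i}\xi_i$. By Hopf's lemma, $\xi_i>0$ forces $\xi_{i\pm1}\not\equiv0$. Thus $\pi_QX$ takes values in $\operatorname{int}Q_m$, and so $X=\pi_QX$.

Every minimizer therefore takes values in $\operatorname{int}Q_m$ or in its negative, and the eigenvalue is simple. The field $y$ is an eigenfield of degree one without this property, so $\nu<1$.

*The minimizer is a gradient.* By (3.1), $X\cdot y<0$ near the ray through $-\omega_1$. So there is a Neumann eigenfunction $\phi$ on $\Sigma$, with eigenvalue $\gamma(\gamma+m-2)$ and $\gamma\ge0$, such that $\int(X\cdot y)\phi\ne0$.

On $\Sigma$, the gradients of $|y|^\gamma\phi$ and $|y|^{2-m-\gamma}\phi$ differ by $(2\gamma+m-2)\phi\,y$. One of them is therefore not orthogonal to $X$. By (3.2) it is an eigenfield, so it is a multiple of $X$ on $\Sigma$ and has degree $\nu$ or $2-m-\nu$. The two available degrees are $\gamma-1\ge-1$ and $1-m-\gamma\le1-m$. Hence it is the first gradient, and $\gamma=1+\nu$.

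The gradient of any homogeneous N-harmonic function of positive degree is an eigenfield. It follows that $\mu_m=1+\nu$ and that this degree is simple. Continuity in $\tau\in[0,1]$ follows from simplicity and the closed sign condition $Dw_m\in Q_m$. ∎

Write $y=(y',y'')\in\mathbb R^m\times\mathbb R^{n-m}$, with corresponding derivatives $D'$ and $D''$.

**Lemma 5.** *Let $2\le m\le n$, and let $W$ be N-harmonic in $(P_m\times\mathbb R^{n-m})\cap B_1$ with $|W|\le1$. In $B_{1/2}$, the $y''$-derivatives of $W$ of each order are uniformly Lipschitz, and*
$$W(y)=W(0,y'')+A(y'')w_m(y')+b(y'')|y'|^2+O(|y'|^{\mu_m+\delta}), \tag{3.4}$$
$$|D'W|+|D'D''W|\le C|y'|^{\mu_m-1}. \tag{3.5}$$
*Here $b=-\Delta''W(0,y'')/(2m)$ and $|A|\le C$. The constants and $\delta>0$ are independent of $\tau$. The coefficients $A,b$ are continuous under convergence of $(\tau,W,y'')$.*

*Proof.* The $y''$-derivatives are N-harmonic, so (3.3) gives the first claim.

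Fix $y''$. The function $\phi=W-W(0,y'')-b|y'|^2$ satisfies $\Delta'\phi=O(|y'|)$ with the Neumann condition. By Lemma 4 and compactness, there is $\delta\in(0,1/2)$ such that the next degree after $\mu_m$ is at least $\mu_m+2\delta$ for all $\tau$.

Let $e(r)$ be the distance from $\phi$ to $\operatorname{span}\{1,w_m\}$ in the averaged $L^2$ norm on $P_m\cap B_r$. In that norm, $\phi$ is within $Cr^3$ of an N-harmonic function. Expanding the latter in homogeneous solutions gives
$$e(r/2)\le2^{-\mu_m-2\delta}e(r)+Cr^3.$$
Hence $e(r)\le Cr^{\mu_m+\delta}$, and the best coefficients converge as $r\to0$. Moser's estimate now gives (3.4). The uniform remainder gives the continuity of $A$.

For (3.5), subtract the affine function of $y''$ tangent to $W(0,\cdot)$, and apply (3.3) at scale $|y'|$. Then do the same for $D''W$. ∎

Call $W$ *nondegenerate* at $(0,y'')$ if $A(y'')>0$ and, when $\tau=0$, the coefficient of $y_2^2$ in $Aw_m+b|y'|^2$ is also positive. This depends only on the slice $W(\cdot,y'')$.

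## 4. The signature of the Hessian

Let $\kappa(N)$ be the second smallest eigenvalue of $N$. Thus $\kappa(N)\ge t$ exactly when $N\ge tI$ on some hyperplane.

**Proposition 6.** *Let $n\ge2$ and $\tau>0$.*

1. *$\kappa(D^2w_n)$ has a positive lower bound on the regular points of the unit sphere.*
2. *At each singular point $p\ne0$, the function $w_n$ is nondegenerate and $(D'')^2w_n(p)>0$. Here the splitting is given by the type of $p$.*

For $n=2$ this is clear from the explicit formula. Let $n\ge3$, and assume it holds in all lower dimensions. We first prove that positivity of $\kappa$ is stable near singular points.

**Lemma 7.** *Let $2\le m<n$ and $\tau_j\to\tau\in[0,1]$. Let $W_j$ be uniformly bounded N-harmonic functions on $P_m(\tau_j)\times\mathbb R^{n-m}$ in a fixed ball about $0$. Suppose $W_j\to W$ and $W$ is nondegenerate at $0$. Let $y_j\to0$ be regular points. Then*
$$\liminf\kappa\big((D')^2W_j(y_j)\big)>0,$$
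*and the limit is $+\infty$ if $\tau>0$. If also $(D'')^2W(0)>0$ on a subspace $F\subset\mathbb R^{n-m}$, then*
$$\liminf\kappa\big(D^2W_j(y_j)|_{\mathbb R^m\oplus F}\big)>0.$$

*Proof.* The last statement follows from the first, because the mixed derivatives tend to zero by (3.5). We prove the first by induction on $m$, passing to subsequences freely.

Put $r_j=|y_j'|>0$ and
$$\hat W_j(y)=r_j^{-\mu_m(\tau_j)}\Big[W_j\big((0,y_j'')+r_jy\big)-W_j(0,y_j'')-r_jD''W_j(0,y_j'')\cdot y''\Big].$$
By Lemma 5 and $\mu_m\le2$, these functions are locally uniformly bounded. They converge to a function $\hat W$ with
$$\hat W(y',0)=Aw_m(y')+tb|y'|^2,\qquad t=\lim r_j^{2-\mu_m(\tau_j)}\in[0,1],$$
where $A,b$ are the coefficients of $W$ at $0$.

If $\tau>0$, then $t=0$, and Proposition 6 in dimension $m$ applies to this slice. If $\tau=0$, nondegeneracy shows that the slice equals $\alpha_1y_1^2+\alpha_2(y_2^2+\dots+y_m^2)$ with $\alpha_2>\max\{\alpha_1,0\}$.

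The points $p_j=(y_j'/r_j,0)$ converge to a point $p$ of type $l<m$. For either value of $\tau$ there are two possibilities.

- If $l\le1$, then $\kappa((D')^2\hat W(p))>0$, and the convergence is smooth near $p$.
- If $l\ge2$, then $\hat W$ is nondegenerate at $p$, and its Hessian at $p$ is positive on $F=\mathbb R^m\cap(\mathbb R^l)^\perp$. The lemma for $l$ then applies at $p$.

In both cases $\liminf\kappa((D')^2\hat W_j(p_j))>0$. Finally,
$$(D')^2W_j(y_j)=r_j^{\mu_m(\tau_j)-2}(D')^2\hat W_j(p_j).$$
The factor is at least one, and it tends to infinity if $\tau>0$. ∎

*Proof of Proposition 6.* Write $w=w_n$ and $\kappa=\kappa(D^2w)$.

**Step 1: nondegeneracy for $\tau>0$.** Let $p=(0,p'')$ have type $m$, with $2\le m<n$. Near $p$ we have $D'w\in\operatorname{int}Q_m$ in $P_m\times\mathbb R^{n-m}$, by Lemma 4 and the strong maximum principle. By (3.1),
$$\Phi(r,y'')=r^{1-\mu_m}\int_{P_m\cap S^{m-1}}D'w(r\sigma,y'')\cdot Dw_m(\sigma)\,d\sigma>0.$$
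Since $Dw_m$ is an eigenfield, (3.2) gives
$$\Phi_{rr}+\frac qr\Phi_r+\Delta''\Phi=0,\qquad q=m+2\mu_m-3>1.$$

For small $\rho$, consider the cylinder $0<r<\rho/\sqrt n$, $|y''-p''|<2\rho$. The function $\psi=\rho^2+nr^2-|y''-p''|^2$ is a subsolution, and it is negative where $|y''-p''|=2\rho$. For some $\epsilon>0$ we have $\Phi\ge\epsilon\psi$ where $r=\rho/\sqrt n$.

Compare $\Phi+\eta r^{1-q}$ with $\epsilon\psi$ and let $\eta\to0$. This gives $\Phi(r,p'')\ge\epsilon\rho^2$. On the other hand, Lemma 5, interior estimates and dominated convergence give $\Phi(r,p'')\to A\int|Dw_m|^2$ as $r\to0$. Hence $A>0$.

**Step 2: if $\tau>0$ and $\kappa\ge0$ at all regular points, then the proposition holds for this $\tau$.** The minimum principle used here is in the spirit of Lewy and Gleason–Wolff [GW].

Take a regular point where $D^2w\ne0$, and diagonalize so that $w_{11}<0\le w_{22}=\kappa\le\dots\le w_{nn}$. Put $g_j=|w_{jj}-\kappa|$. Harmonicity gives
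$$g_1=n\kappa+\sum_{j\ge3}g_j.$$

Let $\psi$ touch $\kappa$ from below at this point. Then $D^2w-\psi I$ has at most one negative eigenvalue nearby, so
$$S_{ij}=w_{ij}-\psi\delta_{ij}+\frac{w_{1i}w_{1j}}{\psi-w_{11}}\qquad(i,j\ge2)$$
is nonnegative. By (1.5), $D\psi=Dw_{22}$, and $Dw_{2j}=0$ whenever $j\ge3$ and $g_j=0$. With sums taken over $j\ge3$ such that $g_j>0$, we also get
$$\tfrac12\Delta\psi\le\frac{|Dw_{12}|^2}{g_1}-\sum\frac{|Dw_{2j}|^2}{g_j}\le\frac{\psi_1^2+(\psi_2+\sum w_{2jj})^2}{g_1}-\sum\frac{w_{2jj}^2}{g_j}.$$
The second inequality uses $g_j\le g_1$ and the harmonicity of $\partial_2w$. By Cauchy–Schwarz,
$$\Delta\psi\le C|D\psi|,\qquad\text{and}\qquad\Delta\psi\le\frac2{n\kappa}|D\psi|^2\ \text{ if }\kappa>0. \tag{4.1}$$
Here $C$ is locally uniform on $\{D^2w\ne0\}$.

Next consider the regular point $p=-\omega_1$. Near $p$, the function $w$ is invariant under a group acting irreducibly on $p^\perp$. The harmonic function $\omega_1\cdot Dw$ is positive there, by (3.1) and the strong maximum principle. So $D^2w(p)(p,p)=(\mu_n-1)\,p\cdot Dw(p)<0$. By symmetry and harmonicity, $D^2w(p)$ is a positive multiple of the identity on $p^\perp$.

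Thus the analytic function $\det D^2w$ does not vanish on any open set. The first inequality in (4.1) and the strong minimum principle now give $\kappa>0$ wherever $D^2w\ne0$. The second shows that $f=\min\{\kappa^{1-2/n},1\}$ is superharmonic there.

The analytic set $\{D^2w=0\}$ has codimension at least two. Otherwise Cauchy uniqueness would make $Dw$ constant. This set and the singular set are therefore removable, and $f$ is a weak Neumann supersolution. The weak Harnack inequality gives (1).

For (2), let $p\ne0$ be singular of type $m$, and fix $\sigma\in P_m$. By (3.4),
$$(D')^2w(p+r\sigma)=r^{\mu_m-2}\big(AD^2w_m(\sigma)+o(1)\big).$$
This matrix is negative in some fixed direction $e'$. For a unit vector $e''\in\mathbb R^{n-m}$, the min-max principle on $\operatorname{span}(e',e'')$ and (3.5) give
$$\kappa(p+r\sigma)\le\max\{0,w_{e''e''}(p)\}+o(1).$$
So (1) implies $w_{e''e''}(p)>0$.

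**Step 3: continuity.** Let $\mathcal T$ be the set of $\tau\in[0,1]$ for which $\kappa\ge0$ at all regular points. It is closed and contains $0$.

If $\mathcal T$ is not open, there are $\tau_j\to\tau\in\mathcal T$ and regular unit vectors $y_j\to p$ at which $\kappa<0$. If $p$ is regular, this contradicts $\kappa(p)>0$. If $p$ is singular, it contradicts Lemma 7 with $F=\mathbb R^{n-m}$. The required properties of the limit come from Steps 1 and 2 when $\tau>0$, and from the explicit formula when $\tau=0$.

Hence $\mathcal T=[0,1]$, and Step 2 completes the proof. ∎

## 5. The homogeneous solution

From now on $\tau=1$. Then
$$P_n=\{y_1<0,\ y_1<y_2<\dots<y_n\},\qquad Q_n=\{0\le x_1\le\dots\le x_n\}.$$
Permuting coordinates extends $w=w_n$ to a symmetric N-harmonic function on $\Omega$. In particular $\mu=\mu_n\in(1,2)$.

By Lemmas 4 and 5, $X=Dw$ is a continuous map $\overline\Omega\to\mathcal O$. Its component $X_i$ vanishes on the face $F_i=\{y\in\mathcal O:y_i=0\}$. Near any other point of $\overline\Omega$, the domain is invariant in the direction $e_i$. There $X_i$ is N-harmonic, and hence positive by Harnack's inequality.

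By homogeneity, $X:\Omega\to\operatorname{int}\mathcal O$ is therefore proper. By Proposition 6 it is a local diffeomorphism. So it is a covering of a simply connected set by a connected one, hence a diffeomorphism. Define
$$v(x)=x\cdot y-w(y),\qquad x=X(y).$$
Then $v$ is homogeneous of degree $k=\mu/(\mu-1)$, and
$$Dv(x)=y,\qquad D^2v(x)=H^{-1},\quad\text{where }H=D^2w(y).$$

The matrix $H$ is trace-free and has $n-1$ eigenvalues bounded below by a positive multiple of $|y|^{\mu-2}$. Thus $|D^2v|\le C|x|^{k-2}$, and $D^2v\in\partial\mathcal K_n$ by (1.3).

It follows that $Dv$ extends continuously to $\mathcal O$, and that $x_i=0$ exactly when $Dv(x)\in F_i$. In particular $\partial_iv=0$ on $\{x_i=0\}$. Even reflection gives $v\in C^{1,1}_{\rm loc}(\mathbb R^n)$. It is *invariant*, meaning unchanged by permutations and sign changes of the coordinates.

Let $Z$ be the set of points with at least two zero coordinates. Points outside $Z$ correspond to regular points $y$, so $v$ is analytic outside $Z$, with invertible Hessian. Points with exactly $m\ge2$ zero coordinates correspond to points of type $m$.

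Define
$$\mathcal G(N)=\max\{t:N-tI\in\mathcal K_n\}.$$
This operator is concave, monotone and positively homogeneous, and $\mathcal G(N+tI)=\mathcal G(N)+t$. We have $\mathcal G(D^2v)=0$ outside $Z$. Near $N=H^{-1}$, the value $t=\mathcal G(N)$ is determined by $\operatorname{tr}(N-tI)^{-1}=0$. So $\mathcal G$ is analytic there, and
$$D\mathcal G(H^{-1})=H^2/\operatorname{tr}H^2>0. \tag{5.1}$$

Ellipticity degenerates on $Z$. The next lemma supplies barriers there.

**Lemma 8.** *Let $x_0=(0,x_0'')\in\mathbb R^m\times\mathbb R^{n-m}$ have exactly $m\ge2$ zero coordinates. Let $\Pi$ be the orthogonal projection onto $\mathbb R^{n-m}$, and let $M>0$. There is a neighborhood of $x_0$ in which, for all sufficiently small $\epsilon>0$,*
$$\mathcal G\big(D^2v+\epsilon(I-M\Pi)\big)\ge0\ge\mathcal G\big(D^2v-\epsilon(I-M\Pi)\big)\quad\text{a.e.}$$

*Proof.* The second inequality follows from the first by concavity. The first is clear if $m=n$, so let $m<n$.

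Lemma 5 gives $|H\Pi|\le C$ near $x_0$, and Lemma 7 gives $|H|\to\infty$ as $x\to x_0$. For small $\epsilon$, the matrix $N=H^{-1}-\epsilon M\Pi$ is invertible and has the same signature as $H$, and
$$N^{-1}=H+\epsilon M(I-\epsilon MH\Pi)^{-1}(H\Pi)(\Pi H)=H+O(\epsilon M).$$

Let $-L$ be the negative eigenvalue of $N^{-1}$. Then $L\to\infty$ as $x\to x_0$, uniformly in small $\epsilon$. If $\epsilon L\ge1$, then $N+\epsilon I\ge0$. Otherwise, near $x_0$,
$$\operatorname{tr}(N+\epsilon I)^{-1}\le\operatorname{tr}N^{-1}-\epsilon L^2\le\epsilon(CM-L^2)<0.$$
In both cases $N+\epsilon I\in\mathcal K_n$ by (1.3). ∎

## 6. Proof of Theorem 2

We use three published results.

- **Harvey–Lawson [HL].** The equations $\mathcal G(D^2U)=0$ and $\Theta(D^2U)=c_*$ satisfy the comparison principle for viscosity solutions on bounded domains. Their Dirichlet problems on balls are uniquely solvable for continuous data. A $C^{1,1}$ function that is a subsolution or supersolution almost everywhere is one in the viscosity sense.
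- **Savin [Sa, Theorem 1.1].** Let $F(N,x)$ be degenerate elliptic with $F(0,x)=0$, and smooth and uniformly elliptic near $N=0$. Then viscosity solutions with sufficiently small supremum norm are $C^{2,\alpha}$ in the interior, with small norm.
- **Wang–Yuan [WY].** For $n\ge3$, continuous viscosity solutions of $\Theta(D^2u)=c_*$ are smooth. Their derivatives are bounded in the interior in terms of their oscillation.

**Lemma 9.** *There are $\vartheta,\epsilon_0\in(0,1)$ with the following property. If $U$ is an invariant viscosity solution of $\mathcal G(D^2U)=0$ in $B_1$ and $\operatorname{osc}_{B_1}(U-v)\le\epsilon\le\epsilon_0$, then*
$$\operatorname{osc}_{B_\vartheta}(U-v)\le\tfrac12\vartheta^2\epsilon.$$

*Proof.* Consider invariant solutions $U_j=v+\epsilon_jh_j$ with $\epsilon_j\to0$ and $|h_j|\le1$.

*The limit.* Apply Savin's theorem to $F(N,x)=\mathcal G(D^2v(x)+N)$, and then apply Schauder estimates to the linear equation for $h_j$. A subsequence converges in $C^2_{\rm loc}(B_1\setminus Z)$ to an invariant function $h$. By (5.1) and $\Delta X=0$,
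$$\Delta_y(h\circ X)=\operatorname{tr}(H^2D^2h)=0.$$

Since $h$ is even in each coordinate, $h\circ X$ satisfies the Neumann condition on the open faces of $\partial\Omega$. It is bounded, so the edges are removable. Lemma 5 shows that $h$ extends continuously to $B_1$. Its case $m=n$ gives
$$|h(x)-h(0)|\le C|Dv(x)|^\mu\le C_0|x|^k,\qquad C_0=C_0(n). \tag{6.1}$$

*Convergence across $Z$.* We claim that $h_j(x_j)\to h(x_0)$ whenever $x_j\to x_0\in B_1$. We induct on the number $m$ of zero coordinates of $x_0$. The cases $m\le1$ are done.

Let $x_0=(0,x_0'')$ with $m\ge2$, and let $\eta>0$. Choose $\rho$ so small that the set $|x'|\le\rho$, $|x''-x_0''|\le\rho$ lies in $B_1$, no coordinate of $x''$ vanishes on it, and $|h-h(x_0)|\le\eta$ on it. Put
$$\phi=|x'|^2-3\rho^{-2}|x''-x_0''|^2.$$
By Lemma 8 and compactness, there is $0<s\le\min\{\rho,\sqrt\eta\}$ such that, for large $j$, the function $v+\epsilon_j\phi$ is a subsolution and $v-\epsilon_j\phi$ is a supersolution in
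$$\mathcal C=\{|x'|<s,\ |x''-x_0''|<\rho\}.$$

For large $j$ we have
$$|h_j-h(x_0)|\le3\eta-\phi\quad\text{on }\partial\mathcal C.$$
Where $|x'|=s$, this follows from the induction hypothesis, since these points have fewer than $m$ zero coordinates. Where $|x''-x_0''|=\rho$, it follows from $|h_j|,|h|\le1$. By comparison, the inequality holds throughout $\mathcal C$. Since $\phi(x_0)=0$ and $\eta$ is arbitrary, the claim follows.

Thus $h_j\to h$ locally uniformly in $B_1$. Since $k>2$, we can fix $\vartheta$ with $2C_0\vartheta^k<\frac12\vartheta^2$. If no $\epsilon_0$ worked, then after subtracting constants we would obtain a sequence contradicting (6.1). ∎

**Comparing the two equations.** We claim that
$$\Theta(N)=c_*\ \Longrightarrow\ 0\le\mathcal G(N)\le n. \tag{6.2}$$
The lower bound is (1.4). For the upper bound, it suffices to show that $\Theta(N+nI)>c_*$ for every $N\in\mathcal K_n$. With $L=\max\{-\lambda_n,0\}$,
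$$\Theta(N+nI)-c_*\ge\operatorname{arccot}(L-n)-\sum_{i<n}\operatorname{arccot}(\lambda_i+n).$$
By (1.3), the sum is at most $\min\{1,1/L\}$. The first term is at least $\pi/2$ if $L\le n$, and at least $1/(L-n+1)>1/L$ if $L>n$. This proves (6.2).

**The entire solution.** Let $u_R$ solve $\Theta(D^2u_R)=c_*$ in $B_R$ with $u_R=v$ on $\partial B_R$. For $r\le R$, let $U_r$ solve $\mathcal G(D^2U_r)=0$ in $B_r$ with $U_r=u_R$ on $\partial B_r$. Both are invariant by uniqueness. By (6.2) and comparison,
$$u_R\le U_r\le u_R+\tfrac n2(r^2-|x|^2).$$

Put $\mathcal E(r)=\operatorname{osc}_{B_r}(u_R-v)$. Since $U_R=v$, we have $\mathcal E(R)\le nR^2$. Lemma 9, applied to $r^{-k}U_r(rx)$, gives
$$\mathcal E(\vartheta r)\le\tfrac12\vartheta^2\big(\mathcal E(r)+nr^2\big)+nr^2\qquad\text{whenever }\mathcal E(r)+nr^2\le\epsilon_0r^k.$$

Let $C_1=3n/\vartheta^2$, and define $r_0$ by $\epsilon_0r_0^{k-2}=C_1+n$. For $r_0\le r\le R$, the bound $\mathcal E(r)\le C_1r^2$ then implies $\mathcal E(\vartheta r)\le C_1(\vartheta r)^2$. Take $R=\vartheta^{-j}r_0$ and iterate down to $r_0$. We obtain
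$$|u_R(x)-u_R(0)-v(x)|\le C(1+|x|^2)\quad\text{in }B_R,$$
with $C$ independent of $j$.

By the estimates of Wang–Yuan, a subsequence of $u_R-u_R(0)$ converges smoothly on compact sets. The limit $u$ is an entire solution of $\Theta(D^2u)=c_*$ with $|u-v|\le C(1+|x|^2)$. Since $v\not\equiv0$ is homogeneous of degree $k>2$, the function $u$ is not quadratic. ∎

Two questions are left open: whether $d=2$ suffices in Theorem 1 in every dimension, and what the least growth exponent of a nonquadratic critical solution is.

## References

[BOS] A. Bhattacharya, G. Orriols, A. Skorobogatova, *Sharp partial regularity of Hamiltonian stationary and special Lagrangian graphs*, arXiv:2608.27324.

[D] Q. Ding, *Liouville type theorems and Hessian estimates for special Lagrangian equations*, arXiv:1912.00604.

[GW] S. Gleason, T. Wolff, *Lewy's harmonic gradient maps in higher dimensions*, Comm. Partial Differential Equations 16 (1991).

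[G] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[HL] F. R. Harvey, H. B. Lawson, *Dirichlet duality and the nonlinear Dirichlet problem*, Comm. Pure Appl. Math. 62 (2009).

[L] C. Li, *Nonpolynomial entire solutions of the special Lagrangian equation with critical phase*, arXiv:2611.34517.

[MS] C. Mooney, R. Shankar, *Semi-convex viscosity solutions of the special Lagrangian equation*, arXiv:2510.17202.

[NV] N. Nadirashvili, S. Vlăduţ, *Homogeneous solutions of fully nonlinear elliptic equations in four dimensions*, Comm. Pure Appl. Math. 66 (2013).

[OY] W. J. Ogden, Y. Yuan, *A constant rank theorem for special Lagrangian equations*, Calc. Var. 64 (2025), Paper 250.

[R] J. Rohleder, *A new approach to the hot spots conjecture*, preprint, 2021.

[Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).

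[Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[WY] D. Wang, Y. Yuan, *Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions*, Amer. J. Math. 136 (2014).

[W] M. Warren, *Nonpolynomial entire solutions to $\sigma_k$ equations*, Comm. Partial Differential Equations 41 (2016).

[Y1] Y. Yuan, *A Bernstein problem for special Lagrangian equations*, Invent. Math. 150 (2002), 117–125.

[Y2] Y. Yuan, *Global solutions to special Lagrangian equations*, Proc. Amer. Math. Soc. 134 (2006), 1355–1358.
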